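# Extended states for quantum percolation on bounded-degree graphs of every dimension above two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $D>2$ and $p_0>0$ we construct an unweighted graph of bounded degree and volume growth $r^D$ on which, for all $p\ge p_0$, bond and site percolation almost surely have absolutely continuous spectrum and ballistic transport. The same holds for the Bernoulli–Anderson model at every disorder strength. We also obtain continuous spectrum on a recurrent graph of growth $r^{2+o(1)}$.

## 1. Introduction

The quantum percolation problem goes back to de Gennes, Lafore and Millot [GLM]. It asks whether the adjacency operator of an infinite percolation cluster has extended states, that is, absolutely continuous (a.c.) spectrum. We answer the following form of it.

> Is there a bounded-degree graph of polynomial growth on which Bernoulli percolation has a.c. spectrum for some $p<1$?

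### Previous results

To my knowledge, a.c. spectrum for percolation on bounded-degree graphs has been proved only on trees of exponential growth.

* Keller [K] treated random trees without leaves. Bordenave [B] treated percolation on regular trees with $p$ near $1$, and Arras and Bordenave [AB] gave quantitative criteria. Becker and Oltman [BO1] showed that on regular trees the onset $p_{\rm ac}$ of a.c. spectrum exceeds $p_c$.
* On $\mathbb Z^2$, Bordenave, Sen and Virág [BSV] proved that the *expected* spectral measure has a continuous part for $p>p_c$. This is compatible with localization.

More is known for random potentials. Becker and Oltman [BO2] obtained a.c. spectrum on a hyperbolic lattice for potentials with a density. An OpenAI preprint of October 2026 claims it on $\mathbb Z^d$, $d\ge3$, at weak disorder. According to the account in [JL], that proof uses spectral averaging, which is unavailable for two-valued variables. Aizenman and Warzel [AW] found singular continuous spectrum on certain one-ended trees, built by attaching large regular trees to a ray.

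Sadel [S] proved a.c. spectrum for random potentials on weighted *antitrees* of dimension above two. Consecutive shells of an antitree are completely joined, so its degrees are unbounded. Percolation is not considered there.

### Results

Fix $p_0\in(0,1)$ and any compactly supported probability measure $\nu$ on $\mathbb R$. On a graph $G$ consider
$$(H\psi)(x)=\sum_{y\sim x}b_{xy}\psi(y)+V_x\psi(x),$$
where all the variables $\omega=(b,V)$ are independent. Each $b_{xy}=b_{yx}$ is Bernoulli$(p)$. With probability $\rho$, $V_x$ is $\lambda$ times a sample from $\nu$. Otherwise $V_x=-\Lambda$, and the value $-\infty$ means that $x$ is deleted. The parameters range over
$$p,\rho\in[p_0,1],\qquad \lambda\in[0,1],\qquad\Lambda\in[0,\infty].\tag{1}$$
This includes bond percolation, site percolation, Bernoulli potentials of any strength, and the Anderson model with law $\nu$.

A *profile* is a smooth nondecreasing $s:[1,\infty)\to[1,\infty)$ with $(\log s)'=O(t^{-1})$ and $(\log s)''=O(t^{-2})$. Put
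$$\kappa_N=\big(N\log N/s(N)\big)^{1/2}.$$

**Theorem 1.** There are an integer $d$ and a nondegenerate compact interval $I$, depending only on $p_0$ and $\nu$, with the following property. For every profile with $\kappa_N\to0$ there is a connected simple rooted graph $(G,o)$ with degrees at most $6d$ and $|B(o,r)|\asymp r\,s(r)$. It is recurrent if $\sum_n1/s(n)=\infty$. For every choice of parameters (1), almost surely:

**(a)** $I\subset\operatorname{spec}H$, and $H$ has only finitely many eigenvalues in $I$, counted with multiplicity.

If $\sum_i\kappa_{2^i}<\infty$, then also, almost surely:

**(b)** $H$ has no singular continuous spectrum in $I$. Hence $I\subset\operatorname{spec}_{\rm ac}H$.

**(c)** Transport is ballistic: for every $x$ whose spectral measure has continuous mass in $I$, there is $c>0$ with
$$\liminf_{T\to\infty}\frac2T\int_0^\infty e^{-2t/T}\big\|1_{\{\operatorname{dist}(x,\cdot)\ge cT\}}e^{-itH}\delta_x\big\|^2dt>0 .$$

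Taking $s(t)=t^{D-1}$, or $s(t)=t\log t\log\log t$ for large $t$, gives the following.

**Corollary 2.**

1. For every $D>2$ there is a bounded-degree graph of growth $r^D$ on which bond and site percolation have a.c. spectrum and ballistic transport for all $p\ge p_0$.
2. On the same graph, any two-valued i.i.d. potential whose larger value has probability at least $p_0$ has these properties at every coupling strength.
3. There is a recurrent bounded-degree graph of growth $r^2\log r\log\log r$ on which percolation and the Anderson model have intervals of purely continuous spectrum.

The graphs are not transitive, and growth is measured from a root. No claim is made about percolation on $\mathbb Z^d$.

### Method

We use the key idea of [S]. If only one mode propagates through growing shells, eliminating the other modes averages the disorder over each shell. What remains is a one-dimensional problem with decaying randomness, as in [KLS].

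In [S] the coupling between shells has rank one, which is impossible for growing shells of bounded degree. We use expanders, for which it is rank one plus a small operator. That operator does not decay, so the reduced equation is nonlocal and has dependent coefficients. Its mean also depends on the fine geometry of the shells. Randomizing the growth of the shells makes the mean vary smoothly (Section 4). Concentration and a deterministic product estimate then replace independence (Sections 5 and 6).

**Conventions.** Constants $C_0$ depend only on $p_0$. We put $\varepsilon=C_*d^{-1/12}$, with $C_*=C_*(p_0)\ge6$ fixed in Lemma 4. We take $d$ even and so large that $\operatorname{supp}\nu\subset[-p_0^2d/8,p_0^2d/8]$ and that finitely many conditions of the form "$C_0\varepsilon$ is small" hold. Constants $C,c$ may also depend on $d,s,\nu$. We work with
$$h=H/d,\qquad E\in I_0=[p_0^2/4,\,p_0^2/2],\qquad I=dI_0 .$$
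Write $\langle t\rangle=2+|t|$. From now on $N$ is a power of $2$.

## 2. The graph

Modify $s$ on a bounded set and extend it to $\mathbb R$, so that it is constant for $t\le0$ and $\tau=\log_4s\ge0$ satisfies $0\le\tau'\le\frac12$. Then $s(m)\le2^{|m-n|}s(n)$, $s(2t)\le Cs(t)$ and $s(t)\le C\langle t\rangle^C$.

**Blocks.** By [MSS], for all $k\ge3$ and $i\ge0$, iterated 2-lifts of $K_{k,k}$ give a simple $k$-regular bipartite graph with $k2^i$ vertices on each side whose nontrivial singular values are at most $2\sqrt{k-1}$.

Let $X_j$ be a set of size $d4^j$, and let $e_j$ be the positive constant unit vector on it. Let $A_{jj}$ and $A_j'$ be the biadjacency matrices of such graphs on $X_j\times X_j$, of degrees $d$ and $d/2$. Put $A_{j,j+1}=(A_j'\ A_j'\ A_j'\ A_j')$ and $A_{j+1,j}=A_{j,j+1}^{\mathsf T}$. Then
$$\|A_{ij}-d\,e_ie_j^*\|\le3\sqrt d\qquad(|i-j|\le1).\tag{2}$$

**Shells.** For $n\in\mathbb Z$, the shell $\Gamma_n$ consists of one copy of each $X_j$ with $|\tau(n)-j|<2/3$. There are one or two such *active* blocks. Join each block $X_i$ of $\Gamma_n$ to each block $X_j$ of $\Gamma_{n+1}$ by $A_{ij}$. This is possible because $|i-j|<\frac43+\frac12<2$. The resulting graph $\Gamma$ has degrees at most $6d$.

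Let $\varphi_n\in\ell^2(\Gamma_n)$ be the sum of the active $e_j$. Define $U\delta_n=\varphi_n$ and $(Ju)_n=u_{n+1}+u_{n-1}$. By (2), the adjacency operator $A$ of $\Gamma$ satisfies
$$A/d=UJU^*+K^0,\tag{3}$$
where $K^0$ couples only consecutive shells and $\|K^0_{n,n\pm1}\|\le6d^{-1/2}\le\varepsilon$. We write $\psi_n$ for the restriction of $\psi$ to $\Gamma_n$.

**Thinning.** Fix a smooth $\Phi:\mathbb R\to[0,1]$, supported in $[-0.6,0.6]$, with $\sum_j\Phi(t-j)=1$. Put $q_j(t)=\Phi(\tau(t)-j)$. For $x$ in the block $X_j$ of $\Gamma_n$, let $\chi_x$ be Bernoulli$(q_j(n))$, independently of everything else. Let $Y_n=\{x\in\Gamma_n:\chi_x=1\}$, and let $Y$ be the graph induced on $\bigcup_{n\ge0}Y_n$.

We will fix one typical $\chi$ for all parameters. We sample $\omega$ on all of $\Gamma$ and regard $h$ as an operator on the undeleted sites of $Y$, extending vectors by zero. The negative shells are only a notational convenience.

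**Lemma 3.** For almost every $\chi$, $Y$ has a component $G$ with the growth and recurrence properties in Theorem 1. For every $\omega$, the restriction of $h$ to $Y\setminus G$ has no essential spectrum in $I_0$.

*Proof.* Call $\|1_S\varphi_n\|^2$ the mass of $S\subset\Gamma_n$. By Hoeffding's inequality and Borel–Cantelli, $Y_n$ has mass at least $0.9$ for all $n\ge n_0$.

Suppose $S\subset\Gamma_n$ and $S'\subset\Gamma_{n+1}$ have no edge between them. Testing (3) on $1_S\varphi_n$ and $1_{S'}\varphi_{n+1}$ shows that the product of their masses is at most $\varepsilon^2$. So a set of mass at least $1/4$ is adjacent to all of the next shell except mass $4\varepsilon^2$.

Some component $G$ meets $Y_{n_0}$ in mass at least $1/4$. Otherwise the components could be split into two classes, each of mass at least $1/4$ there, and these classes would have a common neighbour in $Y_{n_0+1}$.

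By induction, for $n>n_0$, all of $Y_n$ except mass $4\varepsilon^2$ lies within distance $n-n_0$ of $G\cap Y_{n_0}$. Hence $|B(o,r)|\asymp\sum_{0\le n\le r}s(n)\asymp rs(r)$ for any fixed $o\in G$. The edges between consecutive shells form disjoint cutsets of size $O(s(n))$, so the Nash-Williams criterion gives the recurrence claim.

By (3), $A/d$ restricted to $\bigcup_{n>n_0}Y_n\setminus G$ has norm at most $8\varepsilon^2+2\varepsilon$. Deleting edges or sites does not increase this norm. So there $h\le8\varepsilon^2+2\varepsilon+p_0^2/8<\min I_0$. ∎

## 3. Reduction to one channel

Let $A_b$ be the adjacency operator of the open edges of $\Gamma$.

**Lemma 4.** There is a real symmetric $K=K(b)$, coupling only consecutive shells, such that:

1. For every $b$, each $K_{n,n\pm1}$ has norm at most $\varepsilon$ on $\ell^2$ and on $\ell^4$.
2. Almost surely $A_b/(pd)=UJU^*+K$ on all shells of sufficiently large index.
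3. Flipping an edge between $\Gamma_n$ and $\Gamma_{n+1}$ changes $K$ by a matrix of norm at most $C$ supported on that edge, plus a matrix of norm at most $C/s(n)$ supported on these two shells.

*Proof.* Consider joined blocks $X_i\subset\Gamma_n$ and $X_j\subset\Gamma_{n+1}$, and let $M\asymp s(n)$ be the smaller of their sizes. Let $B$ have entries $b_{xy}-p$ on the edges between them and $0$ elsewhere. Let $\|B\|_\square$ be the maximum of $\langle a,Ba'\rangle$ over sign vectors $a,a'$.

There are at most $2dM$ edges and $2^{5M}$ pairs of sign vectors. Hoeffding's inequality gives
$$\mathbb P\big(\|B\|_\square>3M\sqrt d\big)\le2^{5M}e^{-9M}\le e^{-5M}.$$
Put $\zeta=\min\{1,(2-\|B\|_\square/(3M\sqrt d))_+\}$. On this pair of blocks define $K=K^0+\zeta B/(pd)$. Borel–Cantelli gives item 2. A flip changes $\|B\|_\square$ by at most $1$, which gives item 3.

For item 1 we use a heavy–light splitting in the style of Kahn and Szemerédi. Suppose $\zeta>0$, so $\|B\|_\square\le6M\sqrt d$. Split real unit vectors $a,a'$ into heavy entries, of modulus above $d^{1/6}M^{-1/2}$, and light entries. The light–light part of $\langle a,Ba'\rangle$ is at most $6d^{5/6}$.

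There are at most $Md^{-1/3}$ heavy entries, so $\langle|a_{\rm heavy}|,e_i\rangle\le d^{-1/6}$. By (2),
$$|\langle a_{\rm heavy},Ba'\rangle|\le\langle|a_{\rm heavy}|,A_{ij}|a'|\rangle\le d^{5/6}+3\sqrt d .$$
The light–heavy part is bounded in the same way. Thus $K_{n,n\pm1}$ has $\ell^2$ norm at most $C_0d^{-1/6}$. Its absolute row sums are at most $C_0$. Riesz–Thorin interpolation gives the $\ell^4$ bound. ∎

Define the multiplication operator
$$g(x)=\frac{p\,\chi_x}{E-V_x/d}\in[0,\,8/p_0^2],$$
which vanishes at deleted sites. Put
$$R=(1-gK)^{-1}g=g(1-Kg)^{-1},\qquad\Sigma=U^*RU .$$
On far shells, $h\psi=E\psi$ reads $\psi=g(UJu+K\psi)$ with $u=U^*\psi$. Apart from a boundary term, this gives the scalar equation $u=\Sigma Ju$.

The $(n,m)$ blocks of $(Kg)^\ell$ and $(gK)^\ell$ vanish for $\ell<|n-m|$. On $\ell^2$ and $\ell^4$ their norms are at most $(C_0\varepsilon)^\ell\le64^{-\ell}$. Hence the $(n,m)$ blocks of $(1-Kg)^{-1}$, $(1-gK)^{-1}$ and $R$ have norm at most $C_0\,32^{-|n-m|}$. The matrix $\Sigma$ is real symmetric, and
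$$|\Sigma_{nm}-\delta_{nm}\langle\varphi_n,g\varphi_n\rangle|\le C_0\varepsilon\,32^{-|n-m|}.\tag{4}$$
These bounds hold for **every** $(\chi,\omega)$.

Put
$$\bar\Sigma=\mathbb E_{\chi,\omega}\Sigma,\qquad W=\Sigma-\bar\Sigma,\qquad L=1-\bar\Sigma J .$$
Since $\sum_jq_j=1$, averaging (4) gives
$$|\bar\Sigma_{nm}-\mu\delta_{nm}|\le C_0\varepsilon\,32^{-|n-m|},\qquad\mu:=\mathbb E\frac p{E-V_x/d}\in\Big[\frac85,\frac8{p_0^2}\Big].\tag{5}$$
Here $1/\mu$ plays the role of the harmonic mean in [S].

## 4. The averaged equation

**Lemma 5.** There are real functions $\sigma_r=\sigma_{-r}$ on $\mathbb R$ with $\bar\Sigma_{n,n+r}=\sigma_r(n+r/2)$ and
$$|\sigma_r-\mu\delta_{r0}|\le C_0\varepsilon\,32^{-|r|},\qquad|\sigma_r^{(i)}(t)|\le C\,32^{-|r|}\langle t\rangle^{-i}\quad(i=1,2).$$

*Proof.* Let $\bar\Sigma^t$ be the mean matrix built from $\tau(t+\cdot)$ in place of $\tau$. It is symmetric, it satisfies (5), and $\bar\Sigma^{t+1}_{n,m}=\bar\Sigma^t_{n+1,m+1}$. Define $\sigma_r(t)=\bar\Sigma^{t-r/2}_{0,r}$. Only the derivative bounds need proof.

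We have
$$\bar\Sigma^t_{0,r}=\sum_{\ell\ge|r|}\mathbb E\langle\varphi_0,g(Kg)^\ell\varphi_r\rangle .$$
The pieces of $K$ between pairs of blocks are independent, with laws that depend only on the block indices. A block with $q_j=0$ contributes nothing. So, locally in $t$, the $\ell$-th term is a fixed polynomial of degree at most $\ell+1$ in at most $4\ell+2$ variables $q_j(t+n)$, $|n|\le\ell$.

This polynomial is bounded by $C_0\,64^{-\ell}$ on the whole unit cube, because that bound holds for every $\chi$. Markov's inequality states that $\|P'\|_\infty\le2(\deg P)^2\|P\|_\infty$ on $[0,1]$. It bounds the first and second partial derivatives by $C(\ell+1)^4\,64^{-\ell}$. Also
$$|\partial_t^iq_j(t+n)|\le C(\ell+1)^i\langle t\rangle^{-i}\qquad(|n|\le\ell).$$
Apply the chain rule and sum over $\ell\ge|r|$. ∎

**Lemma 6.** There is a deterministic sequence $f$ with
$$|f_n|\le1,\qquad|f_n\bar f_{n+1}-f_{n+1}\bar f_n|\ge1/\sqrt3,\qquad(Lf)_n=O(\langle n\rangle^{-2}).$$

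*Proof.* This is a WKB construction. Let $\sigma(t,k)=\sum_r\sigma_r(t)e^{irk}$ and $j(k)=2\cos k$. Then $\sigma$ is real, and $|\sigma-\mu|+|\partial_k\sigma|\le C_0\varepsilon$. On $[\pi/3,\pi/2]$ the function $j-1/\sigma$ changes sign, and
$$v:=-\partial_k(j-1/\sigma)=2\sin k-\sigma^{-2}\partial_k\sigma\in[1,3].$$
Let $k(t)$ be its unique zero there, and put
$$a(t)=v(t,k(t))^{-1/2},\qquad\theta(t)=\int_0^tk,\qquad f_n=a(n)e^{i\theta(n)} .$$
The first two claims follow at once. By Lemma 5, the $i$-th derivatives of $k$ and $a$ are $O(\langle t\rangle^{-i})$ for $i=1,2$.

For any bounded amplitude $\beta$ with these derivative bounds, Taylor expansion gives
$$\sum_r\sigma_r(n+\tfrac r2)\,\beta(n+r)e^{i\theta(n+r)}=e^{i\theta(n)}\big(\sigma\beta-iD_\sigma\beta\big)(n)+O(\langle n\rangle^{-2}),$$
where
$$D_\sigma\beta=(\partial_k\sigma)\beta'+\tfrac12(\partial_k\sigma)'\beta .$$
Symbols are evaluated at $(t,k(t))$, and primes are total derivatives in $t$. The same formula holds for $J$, with symbol $j$. Since $D_ja=O(\langle t\rangle^{-1})$ has derivative $O(\langle t\rangle^{-2})$, composing the two formulas gives
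$$(\bar\Sigma Jf)_n=e^{i\theta}\big(\sigma ja-i[\sigma D_ja+D_\sigma(ja)]\big)+O(\langle n\rangle^{-2}).$$
Now $\sigma j=1$. The square bracket, multiplied by $2ja\ne0$, equals
$$\big((\partial_kj+j^2\partial_k\sigma)a^2\big)'=-(va^2)'=0 .\qquad∎$$

For bounded sequences define the antisymmetric bilinear forms
$$\{u,u'\}^M_n=\sum_{i\le n<j}M_{ij}(u_iu'_j-u_ju'_i),\qquad\Omega_n(u,u')=\{u,u'\}_n^J+\{Ju,Ju'\}_n^{\bar\Sigma}.$$
For symmetric $M$, the first form increases by $u_n(Mu')_n-u'_n(Mu)_n$ from $n-1$ to $n$. Therefore
$$\Omega_n(u,u')-\Omega_{n-1}(u,u')=(Ju')_n(Lu)_n-(Ju)_n(Lu')_n.\tag{6}$$
By (5), (6) and Lemma 6, $\Omega_n(f,\bar f)=\Omega_\infty+O(1/n)$ as $n\to\infty$, with $\frac12\le|\Omega_\infty|\le3$.

Define the *wave amplitudes*
$$c_n(u)=\Omega_\infty^{-1}\big(\Omega_n(u,\bar f),\,-\Omega_n(u,f)\big)^{\mathsf T}\in\mathbb C^2 .$$
For $c=(c',c'')^{\mathsf T}\in\mathbb C^2$ put $Fc=c'f+c''\bar f$. Then $c_n(Fc)=(1+O(1/n))c$.

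We use two local norms,
$$[u]_n=\sup_m2^{-|m-n|}|u_m|,\qquad[[u]]_n=\sup_m4^{-|m-n|}|u_m| .$$
For vectors on $\Gamma$, replace $|u_m|$ by $\|\psi_m\|$. Note that $|c_n(u)|\le C_0[[u]]_n\le C_0[u]_n$.

**Lemma 7.** Let $u$ be bounded. If $|(Ju)_m|\le|u_m|+r_m$ for all $m$, then
$$[u]_n\le C_0\big(|c_n(u)|+[r]_n\big),$$
and likewise for $[[\cdot]]_n$. Moreover, every bounded $u$ satisfies
$$[[u]]_n\le C_0\big(|c_n(u)|+[[Lu]]_n\big).\tag{7}$$

*Proof.* Use $|u_{m\pm1}|\le|u_m|+|u_{m\mp1}|+r_m$, moving away from $n$. Since $\frac12+\frac14=\frac34$, either norm satisfies
$$[u]_n\le|u_n|+|u_{n+1}|+\tfrac34[u]_n+[r]_n .$$
By (5), $\Omega_n(u,f)$ differs from $u_nf_{n+1}-u_{n+1}f_n$ by at most $C_0\varepsilon[[u]]_n$, and likewise for $\bar f$. The determinant bound in Lemma 6 gives
$$|u_n|+|u_{n+1}|\le C_0|c_n(u)|+C_0\varepsilon[[u]]_n .$$
Absorbing the last term proves the first claim.

For (7), write $\mu Ju=u-Lu-(\bar\Sigma-\mu)Ju$. Use $\mu\ge1$ and $[[(\bar\Sigma-\mu)Ju]]_n\le C_0\varepsilon[[u]]_n$, and absorb again. ∎

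## 5. Fluctuations

Write $W=W'+W''$, where $W'=\Sigma-\mathbb E_\omega\Sigma$ and $W''=\mathbb E_\omega\Sigma-\bar\Sigma$. Probabilities for $W'$ refer to $\omega$, with any fixed $\chi$. Probabilities for $W''$ refer to $\chi$. For a sequence $\beta$ put $\hat\beta_m=\sum_n16^{-|m-n|}|\beta_n|$.

**Lemma 8.** Let $\beta,y$ be deterministic sequences, with $\beta$ finitely supported and $y$ bounded. For $\widetilde W\in\{W',W''\}$,
$$\mathbb P\big(|\beta^{\mathsf T}\widetilde Wy|>t\big)\le4e^{-ct^2/\mathcal V},\qquad\mathcal V=\sum_m\frac{\hat\beta_m^2\,\hat y_m^2}{s(m)} .$$

*Proof.* We use the following consequence of [BLM, Theorem 6.7]. Let $Z$ be a real function of independent variables. At a given configuration, let $\Delta_i$ be the largest change of $Z$ obtainable by changing only variable $i$. If $\sum_i\Delta_i^2\le v_0$ at every configuration, then
$$\mathbb P(|Z-\mathbb EZ|>t)\le2e^{-t^2/(2v_0)} .$$
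The hypothesis survives freezing variables and, by Jensen's inequality, integrating them out.

Take $Z=\beta^{\mathsf T}\Sigma y$, treating real and imaginary parts separately. Freezing all but finitely many variables approximates $Z$ uniformly. It therefore suffices to show $\sum_i\Delta_i^2\le C\mathcal V$.

Let $\xi=(1-Kg)^{-1}U\beta$ and $\xi'=(1-Kg)^{-1}Uy$. Since $\|\varphi_n\|_4\le Cs(n)^{-1/4}$, the $\ell^4$ block bounds give
$$\|\xi_m\|_4\le Cs(m)^{-1/4}\hat\beta_m,\qquad\|\xi'_m\|_4\le Cs(m)^{-1/4}\hat y_m.\tag{8}$$

*Sites.* Changing $\chi_x$ or $V_x$ replaces $g$ by $\tilde g=g+\Delta$, with $\Delta$ bounded and supported at $x$. The resolvent identity gives
$$\tilde R-R=(1-gK)^{-1}\big[\Delta+\Delta(1-K\tilde g)^{-1}K\Delta\big](1-Kg)^{-1}.$$
So $Z$ changes by at most $C|\xi(x)||\xi'(x)|$. By Cauchy–Schwarz and (8), the squares of these changes sum to at most $C\mathcal V$.

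*Edges.* Flipping an edge $e=xx'$ between $\Gamma_m$ and $\Gamma_{m+1}$ replaces $K$ by $K+\Delta$, and
$$\tilde R-R=R(\Delta+\Delta\tilde R\Delta)R .$$
We have $RU\beta=g\xi$ and $RUy=g\xi'$. By Lemma 4(3), $Z$ changes by at most $C\xi(e)\xi'(e)$, where
$$\xi(e)=|\xi(x)|+|\xi(x')|+s(m)^{-1/2}\big(\|\xi_m\|_2+\|\xi_{m+1}\|_2\big).$$
There are $O(s(m))$ such edges, degrees are bounded, and $\|\xi_m\|_2^4\le Cs(m)\|\xi_m\|_4^4$. Hence, summing over these edges,
$$\sum_e\xi(e)^4\le C\big(\|\xi_m\|_4^4+\|\xi_{m+1}\|_4^4\big).$$
Cauchy–Schwarz and (8) finish the proof. ∎

Put $w_n=\sum_m4^{|n-m|}|W_{nm}|$. Always $w_n\le C$. Let $\mathcal D_N$ be the family of intervals obtained from $(N,2N]\cap\mathbb Z$ by repeated halving, including that interval itself. For $y,y'\in\{Jf,J\bar f\}$ and $Q\in\mathcal D_N$, put
$$t_Q=\sum_{n\in Q}y'_n(Wy)_n .$$

**Proposition 9.** Almost every $\chi$ has the following property. For every choice of parameters (1), for almost every $\omega$, and for all large $n$ and $N$, uniformly in $E\in I_0$,
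$$w_n^2\le C\frac{\log n}{s(n)},\qquad|t_Q|^2\le C\kappa_N^2\frac{|Q|}N,\qquad\sum_{Q\in\mathcal D_N}|t_Q|^2\le C\kappa_N^2.\tag{9}$$

*Proof.* It suffices to prove (9) for $W'$ and $W''$ separately.

*Fixed parameters and energy.* Fix any $A_0>0$. We show that, with $C=C(A_0)$, the bounds fail with probability $O(n^{-A_0})$ or $O(N^{-A_0})$ respectively.

For $\beta=\delta_n$ and $y=\delta_m$, Lemma 8 has $\mathcal V\le3\cdot8^{-2|n-m|}/s(n)$. Use the threshold $C\,6^{-|n-m|}(\log n/s(n))^{1/2}$ and sum the probabilities over $m$. This gives the first bound.

Next fix a length $\ell=2^i\le N$ and a unit vector $(a_Q)_{|Q|=\ell}\in\mathbb C^{N/\ell}$. The sum $\sum_Qa_Qt_Q$ has the form in Lemma 8, with $\beta$ supported in $(N,2N]$ and
$$\mathcal V\le C\|\beta\|_2^2/s(N)\le C\ell/s(N).$$
Coordinate vectors and a union bound give the second estimate. A $\frac12$-net of the unit sphere, of size at most $5^{2N/\ell}$, gives
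$$\sum_{|Q|=\ell}|t_Q|^2\le C\frac{\ell}{s(N)}\Big(\frac N\ell+\log N\Big).$$
Summing over $\ell$ gives the third estimate.

*Uniformity.* The point $\pi=(p,\rho,\lambda,(1+\Lambda)^{-1},E)$ ranges over a compact box. We claim that the quantities in (9) are Lipschitz, with constants polynomial in $n$ or $N$. For $W''$ this is meant in $\pi$, and for $W'$ in $E$.

With the underlying Bernoulli variables and samples of $\nu$ fixed, $g$ and $K$ are uniformly Lipschitz in $\pi$. The $\ell$-th Neumann term of $\Sigma_{nm}$ involves at most $C(\langle n\rangle+\ell)^C$ variables. Changing $\pi$ to $\pi'$ changes their joint law, in total variation, by at most their number times $|\pi-\pi'|$. Summing over $\ell\ge|n-m|$ shows that $\mathbb E_\omega\Sigma_{nm}$ and $\bar\Sigma_{nm}$ have Lipschitz constant $C\langle n\rangle^C32^{-|n-m|}$. So does $\Sigma_{nm}$ as a function of $E$.

The same argument applies to $\sigma_r(t)$. Since $v\ge1$, the quantities $k(t)$, $a(t)$, $\theta(t)$ and $f_n$ also have polynomial Lipschitz constants. This proves the claim.

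The right sides of (9) are at least inverse polynomials. So it suffices to verify (9) on grids of polynomial cardinality. Take $A_0$ large and apply Borel–Cantelli, with grids in $\pi$ for $W''$ and grids in $E$ for $W'$. ∎

**Fix one $\chi$ satisfying Lemma 3 and Proposition 9. This defines $G$.** Then fix parameters (1) and a typical $\omega$. From now on $C,c$ may depend on these choices, but not on $E$.

## 6. Control of solutions

The next lemma is a discrete variant of the dyadic argument behind Young integration.

**Lemma 10.** Let $M_n$, $N<n\le2N$, be square matrices, and let $S_Q=\sum_{n\in Q}M_n$. Suppose $0<\alpha\le1$ and
$$\|S_Q\|\le\alpha(|Q|/N)^{1/2}\quad(Q\in\mathcal D_N),\qquad\sum_{Q\in\mathcal D_N}\|S_Q\|^2\le\alpha^2 .$$
Then $\|(1+M_n)\cdots(1+M_{N+1})-1\|\le C\alpha$ for $N<n\le2N$.

*Proof.* Write the ordered product over $Q$ as $1+S_Q+R_Q$, and let $r_Q=\log(1+\|R_Q\|)$. For singletons, $r_Q=0$. If $Q$ has halves $Q'$ and $Q''$, then
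$$R_Q=R_{Q'}+R_{Q''}+(S_{Q''}+R_{Q''})(S_{Q'}+R_{Q'}).$$
Using $x/(1+x)\le\log(1+x)\le x$, we obtain
$$r_Q\le\big(1+\alpha(|Q|/N)^{1/2}\big)(r_{Q'}+r_{Q''})+\|S_{Q'}\|^2+\|S_{Q''}\|^2 .$$
The product of the prefactors over all scales is at most $e^4$. So $r_Q\le e^4\sum_{P\subset Q}\|S_P\|^2\le e^4$, and hence $\|R_Q\|\le C\sum_{P\subset Q}\|S_P\|^2$.

The interval $(N,n]$ is a disjoint union of members of $\mathcal D_N$ of distinct lengths. Over these, $\sum(\|S_Q\|+\|R_Q\|)\le C\alpha$. Multiplying the corresponding products proves the claim. ∎

**Proposition 11.** For every sufficiently large $n_0$ there are $N_1\ge n_0$ and $C,c>0$ with the following property. Let $E\in I_0$, and let $\psi\in\ell^2$ satisfy $(h-E-i\eta)\psi=0$ on all shells $n\ge n_0$. Put $|\psi|_*=\sum_{m\le N_1}\|\psi_m\|$.

1. If $\eta=0$, then $\|\psi_n\|\le C2^{-n/4}|\psi|_*$ for all $n\ge0$.
2. If $\sum_i\kappa_{2^i}<\infty$ and $0<\eta\le c$, then
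$$\|\psi_n\|\le C\big(\eta^{1/2}\|\psi\|+2^{-n/4}|\psi|_*\big)\qquad(0\le n\le c/\eta).$$

*Proof.* Take $n_0$ so large that, for $m\ge n_0$, Lemma 4(2) applies and $\langle\varphi_m,g\varphi_m\rangle\ge1$. The latter is possible by (4), (5) and (9). Assume $0\le\eta\le\varepsilon$, and write
$$u=U^*\psi,\qquad c_n=c_n(u),\qquad P=\sum_{m\le n_0}\|\psi_m\| .$$

*Step 1: the amplitudes control $\psi$.* Define $\varrho$ by
$$\psi=g(UJu+K\psi)+\varrho.\tag{10}$$
On shells $m\ge n_0$ we have $\varrho=-i\eta\psi/(E-V/d)$. For $-1\le m<n_0$ we have $\|\varrho_m\|\le CP$, and $\varrho_m=0$ for $m<-1$. Thus, for $n\ge0$,
$$[\varrho]_n\le C_0\eta[\psi]_n+C2^{-n}P,\qquad[\psi]_n\le C_0[u]_n+C2^{-n}P .$$
The second bound follows from (10) after absorbing $C_0\varepsilon[\psi]_n$.

Pair (10) with $\varphi_m$ for $m\ge n_0$, and take $r_m=|(Ju)_m|$ for $m<n_0$. This gives the hypothesis of Lemma 7, with $[r]_n\le C_0\varepsilon[\psi]_n+C2^{-n}P$. Absorbing once more,
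$$[\psi]_n\le C\mathcal N_n,\qquad\mathcal N_n:=|c_n|+2^{-n}P.\tag{11}$$

*Step 2: a $2\times2$ recursion.* Let $N\le n<2N$, with $N$ large. Solving (10) for $\psi$ and applying $U^*$ gives
$$Lu=WJu+U^*(1-gK)^{-1}\varrho.\tag{12}$$
The last term has $[[\cdot]]_n$-norm at most $C\Theta_n$, where $\Theta_n=\eta\mathcal N_n+2^{-n}P$.

Also $|(WJu)_m|\le Cw_m2^{|m-n|}[u]_n$. By (9), (11) and the growth bounds on $s$,
$$[[WJu]]_n\le C\,\mathcal N_n\sup_m2^{-|m-n|}w_m\le C\kappa_NN^{-1/2}\mathcal N_n .$$
Apply (7) to $u-Fc_n$. Its amplitude at $n$ is $O(|c_n|/N)$, and $[[LFc_n]]_n=O(|c_n|/N^2)$. Hence
$$[[u-Fc_n]]_n\le C\big(N^{-1}+\kappa_NN^{-1/2}\big)\mathcal N_n+C\Theta_n.\tag{13}$$

Let $y=Jf$ and $\gamma_m=\Omega_\infty^{-1}(\bar y_m,-y_m)^{\mathsf T}$. By (6) and Lemma 6,
$$c_{n+1}-c_n=\gamma_{n+1}(Lu)_{n+1}+O(N^{-2}\mathcal N_n).$$
Insert (12), and replace $u$ by $Fc_n$ in $(WJu)_{n+1}$. The replacement costs at most $Cw_{n+1}$ times the right side of (13). Put
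$$M_m=\gamma_m\big((Wy)_m,\ (W\bar y)_m\big),\qquad\alpha_N=\kappa_N+N^{-1}+\eta N .$$
Since $w_{n+1}\le C\kappa_NN^{-1/2}$ and $2^{-n}\le CN^{-2}2^{-N/2}$, we get
$$c_{n+1}=(1+M_{n+1})c_n+O\Big(\frac{\alpha_N}N\big(|c_n|+2^{-N/2}P\big)\Big).\tag{14}$$

*Step 3: one dyadic block.* Put $\hat c_n=(c_n,2^{-N/2}P)\in\mathbb C^3$. The error in (14) can be written as a matrix of norm $O(\alpha_N/N)$ applied to $\hat c_n$. So $\hat c_{n+1}=(1+\hat M_{n+1})\hat c_n$, with
$$\hat M_m=(M_m\oplus0)+O(\alpha_N/N).$$
The entries of $\sum_{m\in Q}M_m$ have the form $\pm t_Q/\Omega_\infty$, and $\sum_{Q\in\mathcal D_N}(|Q|/N)^2\le2$. By (9), the matrices $\hat M_m$ satisfy the hypotheses of Lemma 10 with $\alpha=C\alpha_N$, provided this is at most $1$. Therefore
$$|c_n-c_N|\le C_1\alpha_N\big(|c_N|+2^{-N/2}P\big)\qquad(N\le n\le2N).\tag{15}$$
Choose a power of two $N_1\ge n_0$ and $c_1>0$ such that (15) holds, with $C_1\alpha_N\le1/20$, whenever $N\ge N_1$ and $\eta N\le c_1$.

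*Step 4: iteration.* For these $N$ and for $N\le n\le2N$, (15) gives
$$|c_N|\le(1+2C_1\alpha_N)|c_n|+2^{-N/2}P,\qquad1+2C_1\alpha_N<2^{1/4}.\tag{16}$$
Since $|c_n|\le C[[u]]_n$, we have $\sum_n|c_n|^2\le C\|\psi\|^2$. So every interval $[N,2N]$ contains an $n$ with $|c_n|\le CN^{-1/2}\|\psi\|$.

Let $N'\ge N_1$ be a power of two with $\eta N'\le c_1$. Start from such a point of $[N',2N']$ and iterate (16) downwards. At scale $N$, the terms containing $P$ add up to at most
$$\sum_{i\ge0}2^{i/4}\,2^{-2^iN/2}P\le C2^{-N/2}P .$$
With (15) and (11), this gives
$$\|\psi_n\|\le C\,\Pi\,N'^{-1/2}\|\psi\|+C2^{-n/4}|\psi|_*,\qquad\Pi=\prod_{N_1\le N<N'}(1+2C_1\alpha_N),$$
for $N_1\le n\le2N'$. For $n<N_1$ the same bound is trivial.

If $\eta=0$, use $\Pi\le N'^{1/4}$ and let $N'\to\infty$. This proves item 1. For item 2, take $c=\min(\varepsilon,c_1/N_1)$ and the largest $N'$ with $\eta N'\le c_1$. Then $\sum_{N_1\le N<N'}\alpha_N\le C$, so $\Pi\le C$, and $N'^{-1/2}\le C\eta^{1/2}$. ∎

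## 7. Proof of Theorem 1

Lemma 3 gives the geometric claims. The operator on $G$ is a direct summand of the operator on $Y$.

**(a)** By Proposition 11(1), all normalized eigenfunctions with eigenvalue in $I_0$ satisfy a common bound $\|\psi_n\|\le C2^{-n/4}$. They lie in a compact subset of $\ell^2$, so any orthonormal family of them is finite.

Now fix $E\in I_0$, and put $u=1_{(N,2N]}f$ and $\psi=RUJu$. Then
$$U^*\psi=u+r,\qquad r=-Lu+WJu .$$
Lemma 6 and (5) give $\|Lu\|=O(1)$. Since $W$ is symmetric and $w_n\to0$, Schur's test gives $\|WJu\|=o(\sqrt N)$. As $\|u\|\ge c\sqrt N$, it follows that $\|\psi\|\ge c\sqrt N$.

The identity $\psi=g(UJu+K\psi)$ gives $(h-E)\psi=p\,UJr$ at the undeleted sites of $Y$ in shells $n\ge n_0$. On shells $n\le n_0$, $\psi$ is exponentially small in $N$. Discarding the negative shells, we obtain a Weyl sequence for $h$ at $E$.

So $I_0$ lies in the spectrum of $h$ on $Y$, and therefore in its essential spectrum. By Lemma 3 it lies in the spectrum of $h$ on $G$.

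**(b)** Let $I'\subset I_0$ be a compact interval containing no eigenvalue of $h$ on $Y$. Fix an undeleted site $x$, take $n_0$ larger than its shell index, and let $\psi=(h-E-i\eta)^{-1}\delta_x$. Then $\eta\|\psi\|^2=\operatorname{Im}\psi(x)\le|\psi|_*$. Proposition 11(2) gives
$$\|\psi_n\|\le C\big(|\psi|_*^{1/2}+2^{-n/4}|\psi|_*\big)\qquad(n\le c/\eta).\tag{17}$$

We show that $|\psi|_*$ is bounded for $E\in I'$ and $0<\eta\le c$, by an Agmon-type compactness argument. Otherwise $|\psi|_*\to\infty$ along a sequence with $\eta\to0$ and $E\to E_*\in I'$. By (17), a subsequence of $\psi/|\psi|_*$ converges pointwise. Its limit $\phi$ satisfies
$$|\phi|_*=1,\qquad\|\phi_n\|\le C2^{-n/4},\qquad h\phi=E_*\phi .$$
This contradicts the choice of $I'$.

Hence $\langle\delta_x,(h-E-i\eta)^{-1}\delta_x\rangle$ is bounded for these $E$ and $\eta$. The spectral measure $m_x$ of $\delta_x$ therefore has a bounded density on the interior of $I'$. Countably many such interiors cover $I_0$ up to a finite set, so there is no singular continuous spectrum in $I_0$. Together with (a), this proves (b).

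**(c)** Choose $I'$ as above with $m_x(I')>0$, and put $\eta=1/T$. By (17) and the bound on $|\psi|_*$, we have $\|\psi_n\|\le C$ for $E\in I'$ and $n\le cT$.

Let $0<\delta\le c$, and let $\mathsf P$ project onto the shells $n>\delta T$. Plancherel's theorem gives
$$\frac2T\int_0^\infty e^{-2t/T}\|\mathsf Pe^{-ith}\delta_x\|^2dt=\frac\eta\pi\int_{\mathbb R}\|\mathsf P\psi\|^2dE\ \ge\ \frac1\pi\int_{I'}\operatorname{Im}\psi(x)\,dE-C(\delta+\eta).$$
As $T\to\infty$, the right side tends to $m_x(I')-C\delta$, which is positive for small $\delta$. Graph distance is at least the difference of shell indices. Rescaling time by $d$ proves (c). ∎
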